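\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sonine spaces with vanishing conditions at the Riemann zeros
and spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
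The functions $\zeta(s)/(s-\rho)^k$ form a complete and minimal system in a
Sonine space, and Burnol asked whether this system is hereditarily complete. We
prove that it is, with no hypothesis on the zeros. Every function of the space
is the limit in norm of explicit logarithmic means of its series over the
zeros, although the partial sums and the Ces\`aro means diverge in general.
This determines the subspace defined by vanishing at an arbitrary set of
Riemann zeros. We also show that in any de~Branges space a Lagrange series can
be summed as soon as a Muckenhoupt-type ratio of the generating function grows
at most logarithmically along the imaginary axis. The zeta function has exactly
this growth. An example in the Paley-Wiener space shows that no higher power of
the logarithm can be allowed.
\end{abstract}

\section{Introduction and summary of results}

Let $\HH^2$ be the Hardy space of the upper half-plane $\CC_+$, and let $D$ be
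holomorphic and without zeros near $\overline{\CC_+}$. We write
$F^*(z)=\overline{F(\overline z)}$, and we denote by $H=H_D$ the space of entire
functions $F$ such that $F/D$ and $F^*/D$ belong to $\HH^2$, with
\begin{equation}
 \|F\|^2=\frac1{2\pi}\int_\RR\Bigl|\frac{F(t)}{D(t)}\Bigr|^2dt .
\end{equation}
The functions $F$ and $F^*$ both obey
\begin{equation}\label{eq:point}
 |F(z)/D(z)|\le(2\Im z)^{-1/2}\|F\|\qquad(z\in\CC_+).
\end{equation}
By the mean value inequality, evaluations are then bounded locally uniformly in
$\CC$, and $H$ is a Hilbert space. The choice $D(z)=e^{-ixz}$ gives the
Paley-Wiener space $PW_x$. A Hermite-Biehler function without real zeros gives
the corresponding space of de~Branges \cite{dB}. The choice
\begin{equation}\label{eq:D}
 D(z)=\tfrac12s^2\pi^{-s/2}\Gamma(s/2),\qquad s=\tfrac12-iz,
\end{equation}
gives a Sonine space $\cS$, attached to the cosine transform.

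In \cite{BuPW}, Burnol studies the subspace $H^\sigma$ of the functions which
vanish on a finite set $\sigma$ of ``trivial zeros''. He computes its
reproducing kernel, and obtains Painlev\'e transcendents when $H=PW_x$ and
$\sigma$ is an arithmetic progression on the imaginary axis. The Gamma factor
\eqref{eq:D} accounts for the whole progression of the trivial zeros of
$\zeta$. Our subject is the next step: we take for $\sigma$ an arbitrary set of
\emph{non-trivial} zeros, and ask for a description of $\cS^\sigma$.

An entire function $G\not\equiv0$ will be called a generating function if
\begin{equation}
 g_+=G/D\quad\text{and}\quad g_-=G^*/D\quad\text{belong to }(z+i)\HH^2 .
\end{equation}
On the real line $g_+$ and $g_-$ have the same modulus, written $|g|$. Let
$\Lambda$ be the set of zeros of $G$, and $m_\lambda$ their multiplicities. The
functions $e_{\lambda,k}=G(z)/(z-\lambda)^k$, $1\le k\le m_\lambda$, belong to
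$H$. If $\sum_kc_{\lambda,k}(F)(z-\lambda)^{-k}$ is the principal part of $F/G$
at $\lambda$, the continuous linear forms $c_{\lambda,k}$ are biorthogonal to
them. Each $F\in H$ thus has a Lagrange series
\begin{equation}\label{eq:series}
 F\sim\sum_{\lambda\in\Lambda}P_\lambda F,\qquad
 P_\lambda F=\sum_{1\le k\le m_\lambda}c_{\lambda,k}(F)\,e_{\lambda,k}.
\end{equation}
The system $(e_{\lambda,k})$ is \emph{hereditarily complete}, or admits
\emph{spectral synthesis}, if every $F$ lies in the closed span of its own terms
$c_{\lambda,k}(F)e_{\lambda,k}$. It amounts to the same \cite{Markus} to ask that
the system be complete after any subfamily has been replaced by the
corresponding biorthogonal vectors. The spaces $H^\sigma$, $\sigma\subset\Lambda$,
are then spanned by the $e_{\lambda,k}$ which they contain.

In $\cS$, Riemann's function $\Xi(z)=\xi(\frac12-iz)$ is a generating function.
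Burnol proved in \cite{BuTwo} that the resulting system and its dual are
complete, and he summed \eqref{eq:series} on a dense subspace of rapidly
decreasing functions. In \cite{BuSys} he raised the question of hereditary
completeness, and showed that the mixed systems which he considers have defect
at most one. The question is recorded as open by Baranov, Belov and Borichev
\cite{BBB1}, who proved that a one-dimensional defect really occurs for some
complete and minimal systems of exponentials. The de~Branges spaces in which
such a failure is impossible are very special \cite{BBB2}. We know of no later
solution.

The results go as follows. After a lemma on the minimum modulus, we prove in
Section~\ref{sec:log} that \eqref{eq:series} is summed in norm by explicit
logarithmic means, provided that $g_\pm$ are bounded below on a half-plane and
that $\int_{-T}^T|g|^2\ll T\log^2T$. In Section~\ref{sec:zeta} we apply this to
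$\zeta$ and answer Burnol's question affirmatively. Neither the Riemann
hypothesis nor the simplicity of the zeros is assumed. We also find all the
invariant subspaces of the operator whose spectrum is given by the zeros, and we
show that the ordinary partial sums and the Ces\`aro means diverge.

The last part concerns an arbitrary generating function. For $y>0$ put
\begin{equation}\label{eq:A}
 M(y)=\frac y\pi\int_\RR\frac{|g(t)|^2}{t^2+y^2}\,dt,\qquad
 A(y)=\frac{M(y)}{\min(|g_+(iy)|^2,|g_-(iy)|^2)}\in[1,\infty].
\end{equation}
In Section~\ref{sec:crit} we prove, for simple zeros, that the single condition
\begin{equation}\label{eq:crit}
 \int_1^\infty\frac{dy}{y\,A(y)}=\infty
\end{equation}
implies spectral synthesis, and even the existence of a linear summation
method. For $\zeta$ one has $A(y)\sim\log y$. In Section~\ref{sec:ex} we show
that synthesis can fail in $PW_\pi$ with $A(y)\ll(\log y)^{1+\varepsilon}$.

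\section{A minimum modulus lemma}

We use Hall's lemma \cite[Chapter 12]{Duren} in the following form. Let $E$ be a
finite union of radial segments in $\CC_+$ which does not contain $iy$. Then the
harmonic measure of $E$ at $iy$ in $\CC_+\setminus E$ is at least an absolute
positive constant times the harmonic measure of $\{|z|:z\in E\}$ at $iy$ in
$\CC_+$.

\begin{lemma}\label{lem:min}
Let $y>0$ and $0<\eta<1$. For all $r\in[y,2y]$ outside a set of measure at most
$C_0\,y\log(2A(y))/\log(1/\eta)$, where $C_0$ is absolute, one has
\begin{equation}
 |g_\pm(z)|\ge\eta\sqrt{M(y)}\qquad(|z|=r,\ \Im z\ge0).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $g_+$. Let $v$ be the outer function with
$|v|^2=\max(M(y),|g|^2)$ on $\RR$, and let $u=g_+/v$. In $\CC_+$ we have
$|u|\le1$ and $|g_+|\ge\sqrt{M(y)}\,|u|$. Jensen's inequality gives
$|v(iy)|^2\le2M(y)$, hence $|u(iy)|^2\ge1/(2A(y))$.

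Let $B$ be the open set of the radii $r\in(y,2y)$ for which $|u(z)|<\eta$ at some
$z\in\CC_+$ with $|z|=r$. By continuity, the inequality for $g_+$ holds at the
other radii of $(y,2y)$. A compact set $K\subset B$ is covered by the circular
projections of finitely many radial segments on which $|u|<\eta$. By Hall's
lemma their harmonic measure $\omega$ at $iy$ satisfies $\omega\gg|K|/y$. The
two-constants theorem gives $|u(iy)|\le\eta^\omega$. Therefore
$|K|\ll y\log(2A(y))/\log(1/\eta)$.
\end{proof}

\section{Logarithmic means of the Lagrange series}\label{sec:log}

In this section we make two hypotheses, with constants $b,c>0$ and
$0\le\beta\le2$:
\begin{subequations}\label{eq:hyp}
\begin{align}
 |g_\pm(z)|&\ge c &&(\Im z\ge b),\label{eq:h1}\\
 \int_{-T}^T|g(t)|^2\,dt&\ll T(\log T)^\beta&&(T\ge2).\label{eq:h2}
\end{align}
\end{subequations}
Implied constants may depend on $G$ and $D$. We define a set of good radii and
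its logarithmic measure:
\begin{equation}\label{eq:good}
 \cT=\bigl\{T\ge1:\ |g_\pm(z)|\ge T^{-1/2}\text{ for }|z|=T,\ \Im z\ge0\bigr\},
 \qquad \ell(U)=\int_{\cT\cap[0,U]}\frac{dT}T .
\end{equation}
For large $y$ the hypotheses give $M(y)\gg1$ and
$M(y)+A(y)\ll(\log y)^\beta$. Lemma~\ref{lem:min}, with $\eta=(yM(y))^{-1/2}$,
shows that $[y,2y]\setminus\cT$ has measure $O(y\log\log y/\log y)$. So $\cT$ has
density one, and
\begin{equation}\label{eq:ell}
 \ell(U)=\log U+O((\log\log U)^2).
\end{equation}

Let $S_T=\sum_{|\lambda|<T}P_\lambda$. For large $U$ we average these partial
sums over the good radii:
\begin{equation}\label{eq:Sigma}
 \Sigma_U=\frac1{\ell(U)}\int_{\cT\cap[0,U]}S_T\,\frac{dT}T
 =\sum_{|\lambda|<U}W_U(\lambda)P_\lambda,\qquad
 W_U(z)=\max\Bigl(0,1-\frac{\ell(|z|)}{\ell(U)}\Bigr).
\end{equation}
Let $F\in H$, $T\in\cT$, and let $t$ be real with $|t|\ne T$ and $G(t)\ne0$. The
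residue theorem gives
\begin{equation}
 S_TF(t)=\mathbf 1_{|t|<T}\,F(t)+\frac{G(t)}{2\pi i}\oint_{|z|=T}
 \frac{F(z)}{G(z)}\,\frac{dz}{t-z}.
\end{equation}
Averaging turns the contour integrals into an integral with respect to area. We
put $E_UF=(\Sigma_UF-W_UF)/D$ on $\RR$, and we obtain
\begin{equation}\label{eq:E}
 |E_UF(t)|\le\frac{|g(t)|}{2\pi\ell(U)}\sum_{1\le2^k\le U}2^{-k}I_k(t),\qquad
 I_k(t)=\iint_{\Omega_k}\Bigl|\frac{F(z)}{G(z)}\Bigr|\frac{dx\,dy}{|t-z|},
\end{equation}
where $z=x+iy$ and $\Omega_k=\{2^k\le|z|<2^{k+1},\ |z|\in\cT\}$.

We estimate the contribution of $y>0$ to $I_k$. That of $y<0$ is treated in the
same way, with $F^*$ and $g_-$. Let $f=F/D$, so that $F/G=f/g_+$, and set
\begin{equation}
 f_k(z)=f(z)\,\frac{2^kz}{(z+i2^k)^2}\in\HH^2,\qquad
 \alpha_k^2=\int_\RR|f_k(t)|^2\,dt .
\end{equation}
As $\sum_k4^kt^2/(t^2+4^k)^2$ is bounded, we have
\begin{equation}\label{eq:alpha}
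 \sum_{k\ge0}\alpha_k^2\ll\|F\|^2 .
\end{equation}
On $\Omega_k\cap\CC_+$ we have $|f|\le9|f_k|$. Also
$|g_+|^{-1}\ll1+2^{k/2}\mathbf 1_{y<b}$ there, by \eqref{eq:h1} and the
definition of $\cT$. For $0<y<2^{k+1}$, the Cauchy-Schwarz inequality gives
\begin{equation}
 \int_{|x|<2^{k+1}}\frac{|f_k(x+iy)|}{|t-x-iy|}\,dx
 \ll\frac{\alpha_k}{\sqrt y}\cdot\frac{2^k}{2^k+|t|}.
\end{equation}
Since $\int_0^{2^{k+1}}(1+2^{k/2}\mathbf 1_{y<b})y^{-1/2}\,dy\ll2^{k/2}$, it
follows that
\begin{equation}
 2^{-k}I_k(t)\ll\alpha_k\frac{2^{k/2}}{2^k+|t|}
 \ll\alpha_k\,2^{-j/2}\,2^{-|j-k|/2}\qquad(2^j\le1+|t|<2^{j+1}).
\end{equation}
We insert this into \eqref{eq:E}, integrate over each dyadic range with
\eqref{eq:h2}, and use the Cauchy-Schwarz inequality again:
\begin{equation}\label{eq:main}
\begin{split}
 \int_\RR|E_UF|^2\,dt&\ll\frac1{\ell(U)^2}\sum_{j\ge0}(1+j)^\beta
 \Bigl(\sum_{2^k\le U}\alpha_k2^{-|j-k|/2}\Bigr)^2\\
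 &\ll\frac1{(\log U)^2}\sum_{2^k\le U}(1+k)^\beta\alpha_k^2 .
\end{split}
\end{equation}
By \eqref{eq:alpha} the last expression is $O((\log U)^{\beta-2}\|F\|^2)$. When
$\beta=2$ it still tends to $0$, by dominated convergence. Finally,
$0\le W_U\le1$ and $W_U\to1$ pointwise. We have proved:

\begin{theorem}\label{thm:log}
Under the hypotheses \eqref{eq:hyp}, $\Sigma_UF\to F$ in $H$ as $U\to\infty$, for
every $F\in H$. Moreover
\begin{equation}\label{eq:rate}
 \|F-\Sigma_UF\|\le\Bigl(\frac1{2\pi}\int_\RR(1-W_U)^2\Bigl|\frac FD\Bigr|^2dt\Bigr)^{1/2}
 +O\bigl((\log U)^{\beta/2-1}\|F\|\bigr).
\end{equation}
In particular the system $(e_{\lambda,k})$ is hereditarily complete.
\end{theorem}

\begin{remark}
The weights in \eqref{eq:Sigma} are scalars, and do not mix the terms which
belong to a multiple zero. This is why no condition on the multiplicities is
needed. Summation over zeros along well-chosen contours goes back to the
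treatment of Ramanujan's formula by Hardy and Littlewood \cite[\S9.8]{Tit}. The
gain here comes from \eqref{eq:alpha}: different dyadic ranges of radii involve
almost orthogonal parts of $F$.
\end{remark}

For $w\notin\Lambda$, consider the backward shift attached to $G$:
\begin{equation}\label{eq:R}
 R_wF(z)=\frac{F(z)-G(z)F(w)/G(w)}{z-w}.
\end{equation}
The operators $G(w)R_w$ on $H$ are bounded locally uniformly in $w\in\CC$. So
$w\mapsto R_w$ is meromorphic in norm, and its residue at $\lambda$ is
$-P_\lambda$. Direct computation gives $R_w-R_{w'}=(w-w')R_wR_{w'}$ and
\begin{equation}\label{eq:jordan}
 R_we_{\lambda,k}=-\sum_{1\le j\le k}(w-\lambda)^{j-k-1}e_{\lambda,j}.
\end{equation}
We now let $\sigma$ denote any choice of integers
$0\le\sigma(\lambda)\le m_\lambda$. The space $H^\sigma$ consists of the
$F\in H$ which vanish to order at least $\sigma(\lambda)$ at each $\lambda$.

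\begin{corollary}\label{cor:inv}
Under the hypotheses \eqref{eq:hyp}, $H^\sigma$ is the closed span of the
$e_{\lambda,k}$ with $k\le m_\lambda-\sigma(\lambda)$. For any $w\notin\Lambda$,
the closed subspaces invariant under $R_w$ are exactly the spaces $H^\sigma$.
\end{corollary}

\begin{proof}
A function belongs to $H^\sigma$ if and only if its series involves only the
stated $e_{\lambda,k}$. So the first assertion follows from
Theorem~\ref{thm:log}, and \eqref{eq:jordan} then shows that $H^\sigma$ is
invariant.

Conversely, let $V$ be closed and invariant under $R_w$. It is invariant under
$R_{w'}=\sum_n(w'-w)^nR_w^{n+1}$ for $w'$ near $w$. By analytic continuation it
is invariant under all the $R_{w'}$, hence under the $P_\lambda$. By
Theorem~\ref{thm:log}, $V$ is the closed span of the spaces $P_\lambda V$. By
\eqref{eq:jordan}, $R_w$ acts on the range of $P_\lambda$ as a single Jordan
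block. Thus $P_\lambda V$ is spanned by $e_{\lambda,1},\dots,e_{\lambda,k}$ for
some $k\ge0$, and we put $\sigma(\lambda)=m_\lambda-k$.
\end{proof}

\section{Sonine spaces and the Riemann zeros}\label{sec:zeta}

For $\phi\in L^2(0,\infty)$, the cosine and Mellin transforms are defined in the
$L^2$ sense by
\begin{equation}
 \cF_+\phi(u)=2\int_0^\infty\cos(2\pi tu)\phi(t)\,dt,\qquad
 \widehat\phi(s)=\int_0^\infty\phi(t)t^{-s}\,dt\quad(\Re s=\tfrac12).
\end{equation}
As in \cite{BuTwo}, $L_a$ is the space of the $\phi$ such that $\phi$ and
$\cF_+\phi$ are both constant on $(0,a)$. We keep the notation $s=\frac12-iz$,
write $a=e^{-x}$, and put
\begin{equation}\label{eq:F}
 F(z)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\,\widehat\phi(s).
\end{equation}
Replacing $\phi$ by $\cF_+\phi$ changes $F(z)$ into $F(-z)$. By the Paley-Wiener
theorem, $\phi$ is constant on $(0,a)$ if and only if
$e^{ixz}\frac{s-1}s\widehat\phi(s)$ belongs to $\HH^2$. It follows that
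$\phi\mapsto F$ is an isometry from $L_a$ onto the space $\cS_x$ defined by
$e^{-ixz}D(z)$, with $D$ as in \eqref{eq:D}. In particular $\cS=\cS_0$.

The function $\widehat\phi=\zeta$ corresponds formally to $F=\Xi$. For $G=\Xi$
we have, in $\cS$,
\begin{equation}
 g_+(z)=g_-(z)=\frac{s-1}s\,\zeta(s).
\end{equation}
The formula $\zeta(s)/s=1/(s-1)-\int_1^\infty\{t\}t^{-s-1}dt$ shows that $\Xi$ is
a generating function. Hypothesis \eqref{eq:h1} holds for $\Re s\ge2$. Hypothesis
\eqref{eq:h2} holds with $\beta=1$, by the theorem of Hardy and Littlewood
\cite[Theorem 7.3]{Tit}:
\begin{equation}\label{eq:HL}
 \int_0^T|\zeta(\tfrac12+it)|^2\,dt\sim T\log T .
\end{equation}
So Theorem~\ref{thm:log} and Corollary~\ref{cor:inv} apply to $\cS$ and $\Xi$. We
write $\gamma$ for the zeros of $\Xi$, real or not.

The larger Sonine spaces are covered as well. Let $x>0$, and let $\cN_x$ be the
subspace of the functions in $\cS_x$ which are divisible by $\Xi$. This is the
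co-Poisson subspace of \cite{BuTwo}.

\begin{proposition}\label{prop:x}
For any integers $0\le\sigma(\gamma)\le m_\gamma$, the space $\cS_x^\sigma$ is the
closed span of $\cN_x$ and of the functions $\Xi(z)/(z-\gamma)^k$,
$1\le k\le m_\gamma-\sigma(\gamma)$.
\end{proposition}

\begin{proof}
Choose $\theta\in\RR$ such that $\theta+\frac\pi x\ZZ$ contains no zero of $\Xi$,
and take $G(z)=\Xi(z)\sin(x(z-\theta))$. This multiplies $g_\pm$ by
$e^{ixz}\sin(x(z-\theta))$, which is bounded in $\CC_+$ and bounded below for
$\Im z\ge1$. So Corollary~\ref{cor:inv} applies. The $e_{\lambda,1}$ with
$\lambda\in\theta+\frac\pi x\ZZ$ belong to $\cN_x$. Each $e_{\gamma,k}$ is
congruent modulo $\cN_x$ to a combination of the $\Xi(z)/(z-\gamma)^j$ with
$j\le k$.
\end{proof}

We return to $\cS$, and show that a bounded number of dyadic ranges is never
enough to sum the series.

\begin{proposition}\label{prop:div}
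For each $T$ let $V_T=\sum_\gamma w_{T,\gamma}P_\gamma$, where $w_{T,\gamma}=1$
for $|\gamma|<T$ and $w_{T,\gamma}=0$ for $|\gamma|\ge2T$. Then
$\|V_T\|\to\infty$ as $T\to\infty$.
\end{proposition}

\begin{proof}
We first construct $F_T\in\cS$ with
\begin{equation}\label{eq:test}
 \|F_T\|\ll1,\qquad |F_T(iT)/\Xi(iT)|\gg T^{-1/2}.
\end{equation}
Let $\Pi$ be multiplication by $\mathbf 1_{(0,1)}$. The operator $\Pi\cF_+\Pi$ is
compact. Its norm is less than $1$, because a non-zero function and its cosine
transform cannot both have compact support. Hence the distance from any $\phi$ to
$\ker\Pi\cap\ker\Pi\cF_+$, which is a subspace of $L_1$, is
$O(\|\Pi\phi\|+\|\Pi\cF_+\phi\|)$. For $\phi=\sqrt T\,\mathbf 1_{[1,1+1/T]}$ this
distance is $O(T^{-1/2})$, and $\widehat\phi(\frac12+T)\gg T^{-1/2}$. Replacing
$\phi$ by its projection changes this value by $O(T^{-1})$. Formula \eqref{eq:F}
then gives \eqref{eq:test}.

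Suppose that $\|V_T\|$ is bounded along a sequence $T\to\infty$. Put
\begin{equation}
 p_T(z)=\sqrt T\,\frac{V_TF_T}{\Xi}(Tz),\qquad
 q_T(z)=\sqrt T\,\frac{F_T-V_TF_T}{\Xi}(Tz).
\end{equation}
The function $p_T$ is holomorphic for $|z|>2$, and $q_T$ for $|z|<1$. By
\eqref{eq:point} and \eqref{eq:h1}, both are holomorphic and $O(|\Im z|^{-1/2})$
for $|\Im z|\ge b/T$. On a circle $|z|=r\asymp1$ with $rT\in\cT$, both are
$O(T^{1/2}|\Im z|^{-1/2})$ for $|\Im z|<b/T$. So their moduli have bounded
integrals over these circles.

Since $\cT$ has density one, Cauchy's formula shows that $p_T$ is locally bounded
in $\{|z|>2\}$, and $q_T$ in $\{|z|<1\}$. Along a subsequence, we thus have
locally uniform limits $p_T\to p$ on $\CC_+\cup\{|z|>2\}$ and $q_T\to q$ on
$\CC_+\cup\{|z|<1\}$. Now
\begin{equation}
 \int_\RR|\zeta(\tfrac12+iTt)|^2\bigl(|p_T(t)|^2+|q_T(t)|^2\bigr)dt
 =2\pi\bigl(\|V_TF_T\|^2+\|F_T-V_TF_T\|^2\bigr)\ll1 .
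\end{equation}
By \eqref{eq:HL}, the integral of $|\zeta(\frac12+iTt)|^2$ over any fixed interval
tends to infinity. So $p=0$ on $(2,\infty)$ and $q=0$ on $(0,1)$, and both vanish
identically. Then $\sqrt T\,F_T(iT)/\Xi(iT)=p_T(i)+q_T(i)$ tends to $0$, contrary
to \eqref{eq:test}.
\end{proof}

The proposition applies to $V_T=S_T$. It also applies to $V_T=2C_{2T}-C_T$, where
$C_T=\sum_{|\gamma|<T}(1-|\gamma|/T)P_\gamma$ is the Ces\`aro mean.

\section{A criterion for arbitrary de Branges spaces}\label{sec:crit}

We now drop the hypotheses \eqref{eq:hyp}. No lower bound on $G$ is available off
the imaginary axis, so we average the operators $R_{iy}$ in place of the partial
sums.

\begin{theorem}\label{thm:crit}
Let $G$ be a generating function with simple zeros which satisfies
\eqref{eq:crit}. There exist finite sums
$\Sigma_n=\sum_\lambda w_{n,\lambda}P_\lambda$ such that $\Sigma_n\to I$ and
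$\Sigma_n^*\to I$ strongly. In particular the functions $G(z)/(z-\lambda)$ and
the evaluators at the points of $\Lambda$ are hereditarily complete systems.
\end{theorem}

\begin{proof}
Let $w\notin\Lambda$ be non-real. The operator $R_w$ is compact. Indeed, a weakly
null sequence $F_n$ tends to $0$ locally uniformly, so $F_n(w)\to0$ and
$F_n(t)/(D(t)(t-w))\to0$ in $L^2(\RR)$.

We first show that $R_w$ is a limit in norm of linear combinations of the
$P_\lambda$. The dual of the space of compact operators is the trace class. So it
suffices to prove that $\Theta(w)=\tr(NR_w)$ vanishes identically whenever $N$ is
of trace class and $\tr(NP_\lambda)=0$ for all $\lambda$. The poles of $R_w$ are
simple, with residues $-P_\lambda$, so $\Theta$ is entire.

Let $A(y)<\infty$, and put $\eta=(2A(y))^{-2C_0}$. Lemma~\ref{lem:min} provides an
$r\in[y,2y]$ such that $|g_\pm|\ge\eta\sqrt{M(y)}$ on the half-circle of radius
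$r$. For $|w|=r$ and $\Im w>0$ we have $|t-iy|\le(1+3y/\Im w)|t-w|$ on $\RR$.
With \eqref{eq:point}, this gives
\begin{equation}
 \|R_w\|\le\frac1{\Im w}+\frac1{\sqrt{2\Im w}\,|g_+(w)|}
 \Bigl(\frac1{2\pi}\int_\RR\frac{|g(t)|^2}{|t-w|^2}dt\Bigr)^{1/2}
 \ll\frac1{\eta y}\Bigl(\frac r{\Im w}\Bigr)^2 .
\end{equation}
The same bound holds on the lower half-circle, by means of $g_-$. On the circle,
$|1-w^2/r^2|=2|\Im w|/r$. The maximum principle, applied to
$(1-w^2/r^2)^2\Theta(w)$, therefore yields
\begin{equation}
 |\Theta(w)|\ll_N(2A(y))^{2C_0}/y\qquad(|w|\le y/2).
\end{equation}
By \eqref{eq:crit} there are arbitrarily large $y$ with $A(y)\le y^{1/(4C_0)}$.
Hence $\Theta=0$.

Next, let $L=L(Y)=\int_1^Ydy/(yA(y))$, which tends to infinity with $Y$. Put
\begin{equation}
 Q_Y=\frac1L\int_1^Y(-iy)R_{iy}\,\frac{dy}{yA(y)} .
\end{equation}
By the first part, $Q_Y$ is a limit in norm of combinations of the $P_\lambda$.
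For $f=F/D$ and real $t$, we have $Q_YF/D=\mu_Yf+E_YF$, where
\begin{equation}
 \mu_Y(t)=\frac1L\int_1^Y\frac{-iy}{t-iy}\,\frac{dy}{yA(y)},\qquad
 E_YF(t)=\frac1L\int_1^Y\frac{iy\,f(iy)}{g_+(iy)}\,\frac{g_+(t)}{t-iy}\,
 \frac{dy}{yA(y)} .
\end{equation}
Here $|\mu_Y|\le1$ and $\mu_Y\to1$ pointwise. In $L^2(\RR,dt/2\pi)$, the function
$g_+(t)/(t-iy)$ has squared norm $M(y)/2y$. The Fej\'er-Riesz inequality
\cite{Duren} states that $\int_0^\infty|f(iy)|^2dy\le\pi\|F\|^2$. So the norm of
$E_YF$ is at most
\begin{equation}
 \frac1L\int_1^Y\frac{|f(iy)|}{\sqrt{2yA(y)}}\,dy\le\sqrt{\frac\pi{2L}}\;\|F\| .
\end{equation}
Thus $Q_Y$ differs from the compression to $H$ of the multiplier $\mu_Y$ by an
operator of norm $O(L^{-1/2})$. It follows that $Q_Y\to I$ and $Q_Y^*\to I$
strongly. We take for $\Sigma_n$ a finite combination of the $P_\lambda$ within
$1/n$ of $Q_n$.
\end{proof}

\begin{remark}
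For $H=PW_x$, the operators $\Sigma_n^*$ sum the non-harmonic Fourier series with
respect to the exponentials $e^{-i\overline\lambda t}$ on $(-x,x)$. Earlier
results of this kind, by Gubreev and Tarasenko \cite{GT} and by Belov and
Lyubarskii \cite{BL}, assume that $|g|^2$ satisfies the Muckenhoupt condition
$(A_2)$. For a complete system of exponentials with $\Lambda$ in a horizontal
strip, that condition makes $A(y)$ bounded for large $y$. By \eqref{eq:HL}, the
ratio for $\zeta$ is $A(y)\sim\log y$. The idea of showing that an entire
function such as $\Theta$ vanishes is standard in this subject; see
\cite{Markus,BBB1,BuSys}. A criterion of a different nature, for generating
functions which are small outside a lacunary sequence of intervals, is given in
\cite{BBK}.
\end{remark}

\section{Paley-Wiener spaces beyond the threshold}\label{sec:ex}

The example below moves a lacunary sequence of zeros, a device which comes from
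\cite{BBB1}. What we add is the control of $A(y)$.

\begin{theorem}\label{thm:ex}
Let $0<\varepsilon\le1$. There is a generating function $G$ for $PW_\pi$, with
real simple zeros and with $A(y)\ll(\log y)^{1+\varepsilon}$ for $y\ge2$, such
that the system $(e^{-i\lambda t})_{\lambda\in\Lambda}$ is complete and minimal in
$L^2(-\pi,\pi)$ but is not hereditarily complete.
\end{theorem}

\begin{proof}
Let $\kappa=1+\varepsilon/2$, and on $\overline{\CC_+}$ put
$V(z)=(10-iz)^{-1/2}(\log(10-iz))^{-\kappa/2}$. As $|V'/V|\le1$, the function
$u(x+iy)=\pi|y|+\log|V(x+i|y|)|$ is subharmonic. Its Riesz measure is carried by
$\RR$ and has a density $\nu$ with $\frac12\le\nu\le\frac32$.

We discretize this measure in the usual way (compare \cite{LS}). Cut $\RR$ into
intervals $J_k$ of mass one, and let $t_k$ be their centres of mass, which form a
separated sequence. There is an entire function $h$ with
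\begin{equation}
 \log|h(z)|=u(z)+\sum_k\Bigl(\log|z-t_k|-\int_{J_k}\log|z-t|\,\nu(t)\,dt\Bigr).
\end{equation}
The $k$-th term is $O(|z-t_k|^{-2})$ when $|z-t_k|\ge4$. Consequently
\begin{equation}\label{eq:h}
 |h(z)|\asymp e^{\pi|\Im z|}\,
 \frac{\min(1,\dist(z,\{t_k\}))}{(2+|z|)^{1/2}(\log(2+|z|))^{\kappa/2}} .
\end{equation}
In particular $h\in PW_\pi$, and $|h'(t_k)|\asymp|V(t_k)|$.

Choose zeros $a_n$ of $h$ with $a_1$ large and $a_{n+1}\ge a_n^2$. Choose
$b_n=a_n+d_n$, not a zero of $h$, with $|d_n-|V(a_n)|^{-1}|\le1$. Define
\begin{equation}
 G=hQ,\qquad Q(z)=\prod_n\frac{z-b_n}{z-a_n}.
\end{equation}
Since $\sum d_n/a_n<\infty$, we have $|Q|\asymp1$ outside the discs
$|z-a_n|<a_n/2$, and $|Q|\asymp|z-b_n|/|z-a_n|$ in the $n$-th disc. By
\eqref{eq:h}, the integral of $|G|^2$ over the real diameter of each disc is
$\asymp1$. Therefore
\begin{equation}
 G\notin L^2(\RR),\qquad\int_{-y}^y|G(t)|^2\,dt\ll\log\log y\quad(y\ge3).
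\end{equation}
So $G$ is a generating function, and the exponentials form a minimal system. For
large $y$ we have $M(y)\ll y^{-1}\log\log y$ and
$|g_\pm(iy)|^2\asymp y^{-1}(\log y)^{-\kappa}$. This gives the bound on $A(y)$.

Take circles $|z|=r_n\in[2a_n,2a_n+1]$ which stay at a distance $\gg1$ from the
$t_k$. If $F\in PW_\pi$ vanishes on $\Lambda$, then $F/G$ is entire, and it is
$O(r_n^{2/3})$ on these circles. So it is a constant, and this constant is $0$
because $G\notin L^2(\RR)$. The exponentials are therefore complete.

Finally, consider the linear form
\begin{equation}
 \Phi(F)=\frac{F(i)}{h(i)}+\sum_n\frac{F(a_n)}{h'(a_n)(a_n-i)} .
\end{equation}
It is continuous on $PW_\pi$, since $\sum(a_n|V(a_n)|)^{-1}<\infty$, and
$\Phi(h)=1$. For $F=G/(z-b_k)$, the number $\Phi(F)$ is the sum of the residues of
$Q(z)/((z-b_k)(z-i))$. This function is $O(r_n^{-2})$ on our circles, so
$\Phi(F)=0$. Now $h$ vanishes at every point of $\Lambda$ other than the $b_k$.
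Its Lagrange series thus involves only the functions $G/(z-b_k)$, and $h$ is not
in their closed span.
\end{proof}

\section{Conclusion}

We restate the results on the zeta function in terms of the cosine transform.

\begin{theorem}\label{thm:final}
Let $L_1$ be the space of the functions in $L^2(0,\infty)$ which are constant on
$(0,1)$ together with their cosine transforms. Let $\widehat L_1$ be the space of
their Mellin transforms, with the norm of $L^2(\Re s=\frac12,|ds|/2\pi)$. Let
$\rho$ run over the non-trivial zeros of $\zeta$, with multiplicities $m_\rho$.
Let $\ell(U)\sim\log U$ be the logarithmic measure of the set of the $T\in[1,U]$
such that $|(1-1/s)\zeta(s)|\ge T^{-1/2}$ for $|s-\frac12|=T$, $\Re s\ge\frac12$.
The following statements hold unconditionally.
\begin{enumerate}
\item For every $\phi\in L_1$ one has, with convergence in norm,
\begin{equation}\label{eq:final}
 \widehat\phi(s)=\lim_{U\to\infty}\sum_{|\rho-\frac12|<U}
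 \Bigl(1-\frac{\ell(|\rho-\frac12|)}{\ell(U)}\Bigr)
 \Res_{w=\rho}\frac{\widehat\phi(w)}{\zeta(w)}\,\frac{\zeta(s)}{s-w}.
\end{equation}
\item The system $\zeta(s)/(s-\rho)^k$, $1\le k\le m_\rho$, is hereditarily
complete in $\widehat L_1$.
\item For any integers $0\le\sigma(\rho)\le m_\rho$, the functions of
$\widehat L_1$ which vanish to order at least $\sigma(\rho)$ at each $\rho$ form
the closed span of the $\zeta(s)/(s-\rho)^k$ with $k\le m_\rho-\sigma(\rho)$.
These spaces are exactly the closed invariant subspaces of the compact operator
\begin{equation}
 \widehat\phi(s)\longmapsto
 \frac{\widehat\phi(s)-\zeta(s)\widehat\phi(2)/\zeta(2)}{s-2}.
\end{equation}
\item For every sequence $T_n\to\infty$ there is a $\phi\in L_1$ for which the sums
of the residues in \eqref{eq:final} over $|\rho-\frac12|<T_n$, without weights, are
unbounded in norm. There is also a $\phi\in L_1$ whose Ces\`aro means are
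unbounded in norm.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the isometry \eqref{eq:F} we have $F/\Xi=\widehat\phi/\zeta$, and
$P_\gamma F$ corresponds to the residue in \eqref{eq:final} at
$\rho=\frac12-i\gamma$. The hypotheses \eqref{eq:hyp} were verified in
Section~\ref{sec:zeta}. So (1) and (2) are Theorem~\ref{thm:log}, and (3) is
Corollary~\ref{cor:inv} with $w=3i/2$. Statement (4) follows from
Proposition~\ref{prop:div} and the uniform boundedness principle.
\end{proof}

\begin{remark}
The function $\zeta(s)/(s-\rho)$ is the Mellin transform of
\begin{equation}
 \theta_\rho(t)=t^{\rho-1}\sum_{n\le t}n^{-\rho}-\frac1{1-\rho}.
\end{equation}
A simple zero therefore contributes the term
$\widehat\phi(\rho)\theta_\rho(t)/\zeta'(\rho)$ to the expansion of $\phi$ in
$L^2(0,\infty)$. No lower bound for $|\zeta'(\rho)|$ enters the proof.
\end{remark}

\begin{remark}
Let $L(s)$ be an $L$-function with Gamma factor $\Gamma_L(s)$ and with a pole of
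order $r\ge0$ at $s=1$. With $D=s^{2r}\Gamma_L(s)$ and
$G=(s(s-1))^r\Gamma_L(s)L(s)$, one has $|g_\pm|=|(1-1/s)^rL(s)|$. So
Theorem~\ref{thm:log} and Corollary~\ref{cor:inv} also hold for primitive
Dirichlet $L$-functions and for the $L$-functions of holomorphic Hecke eigenforms
of level one \cite{Good}, where $\beta=1$. They hold for the Dedekind zeta
functions of quadratic fields \cite{Mot}, where $\beta=2$. We do not know whether
spectral synthesis persists when the mean square of $L$ grows faster than
$T\log^2T$, as it does for $\zeta^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBB1} A.~Baranov, Yu.~Belov and A.~Borichev, \emph{Hereditary
completeness for systems of exponentials and reproducing kernels}, Adv. Math. 235
(2013) 525--554.

\bibitem{BBB2} A.~Baranov, Yu.~Belov and A.~Borichev, \emph{Spectral synthesis in
de Branges spaces}, Geom. Funct. Anal. 25 (2015) 417--452.

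\bibitem{BBK} A.~Baranov, Yu.~Belov and A.~Kulikov, \emph{Spectral synthesis for
exponentials and logarithmic length}, Israel J. Math. 250 (2022) 403--427.

\bibitem{BL} Yu.~Belov and Yu.~Lyubarskii, \emph{On summation of nonharmonic
Fourier series}, Constr. Approx. 43 (2016) 291--309.

\bibitem{dB} L.~de~Branges, \emph{Hilbert spaces of entire functions}, Prentice
Hall, 1968.

\bibitem{BuTwo} J.-F.~Burnol, \emph{Two complete and minimal systems associated
with the zeros of the Riemann zeta function}, J. Th\'eor. Nombres Bordeaux 16
(2004) 65--94.

\bibitem{BuPW} J.-F.~Burnol, \emph{Paley-Wiener spaces with vanishing conditions
and Painlev\'e~VI transcendents}, arXiv preprint, 2010.

\bibitem{BuSys} J.-F.~Burnol, \emph{On the system of the functions
$\zeta(s)/(s-\rho)^k$}, arXiv:1106.4751, 2011.

\bibitem{Duren} P.~L.~Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{Good} A.~Good, \emph{The square mean of Dirichlet series associated with
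cusp forms}, Mathematika 29 (1982) 278--295.

\bibitem{GT} G.~M.~Gubreev and A.~A.~Tarasenko, \emph{Spectral decomposition of
model operators in de Branges spaces}, Sb. Math. 201 (2010) 1599--1634.

\bibitem{LS} Yu.~Lyubarskii and K.~Seip, \emph{Weighted Paley-Wiener spaces},
J. Amer. Math. Soc. 15 (2002) 979--1006.

\bibitem{Markus} A.~S.~Markus, \emph{The problem of spectral synthesis for
operators with point spectrum}, Math. USSR-Izv. 4 (1970) 670--696.

\bibitem{Mot} Y.~Motohashi, \emph{A note on the mean value of the Dedekind
zeta-function of the quadratic field}, Math. Ann. 188 (1970) 123--127.

\bibitem{Tit} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., Clarendon Press, 1986.

\end{thebibliography}
\end{document}
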